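\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\Z{\mathbb Z}
\newcommand\area{{\mathfrak m}}
\newcommand\abpe{\operatorname{abpe}}

\begin{document}

\title[Mean Polynomial Approximation]{Arithmetic Obstructions to Mean Polynomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theorems of Thomson, Brennan, and Conway and Yang describe mean approximation in terms of bounded point evaluations, but do not say where these evaluations are. For area measure, locating them is the classical completeness problem for polynomials in Bergman spaces. We show that in the Hilbert space case the answer can be arithmetic. We construct an explicit continuous family of bounded simply connected domains $\Omega_\alpha$, $1\le\alpha\le2$, such that the polynomials are dense in $L^2_a(\Omega_\alpha)$ if and only if $\alpha$ is irrational. For $\alpha=p/q$, the growth of the reproducing kernel of their closure determines $p$ and $q$. These domains belong to a class in which, for every exponent $t<2$, completeness is decided by one series of Wiener type.
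\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $\area$ be area measure, let $\D(\lambda,r)$ be the open disk with center $\lambda$ and radius $r$, and let $\D=\D(0,1)$. For a bounded domain $\Omega$ and $1\le t<\infty$, write $\|\cdot\|_t$ for the norm of $L^t(\area|_\Omega)$. The Bergman space $L^t_a(\Omega)$ consists of the analytic functions on $\Omega$ with finite norm, and $P^t(\Omega)$ is the closure of the polynomials in it. We call $\Omega$ \emph{$t$-complete} if $P^t(\Omega)=L^t_a(\Omega)$. For a compact set $K$, $\operatorname{Rat}(K)$ stands for the rational functions whose poles lie outside $K$.

A point $\lambda$ is a \emph{bounded point evaluation} for $P^t(\Omega)$ if $|f(\lambda)|\le M\|f\|_t$ for some $M$ and all polynomials $f$. The open set of points near which one constant $M$ works is denoted $\abpe(P^t(\Omega))$. Its importance comes from the following special case of the main result of \cite{thomson}.

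\begin{theorem}\label{thmThomson} (Thomson 1991)
Let $U=\abpe(P^t(\Omega))$. Analytic continuation to $U$ maps $P^t(\Omega)\cap L^\infty(\area|_\Omega)$ isometrically onto $H^\infty(U)$.
\end{theorem}

Brennan \cite{b08} and Conway and Yang \cite{cy} extended Thomson's theorem to rational approximation under conditions on the compact set, and Yang \cite{y23} treated arbitrary compact sets. The sets that appear in these theorems, including the non-removable boundary of \cite{cy}, are defined through point evaluations or annihilating measures. One would like to read them off from the geometry.

For area measure this question is much older; see Mergelyan's survey \cite{m53}. Farrell and Markushevich proved in 1934 that Carath\'eodory domains are $t$-complete for every $t$. Keldysh found that among crescents the answer depends on metric properties. Havin and Maz'ya \cite{hm68} and Brennan \cite{b77} gave criteria for crescents with regular boundaries, and Akeroyd \cite{a11} constructed complete slit disks. The criteria in this theory say that some logarithmic integral or capacitary quantity is infinite. In this paper we show that for $t=2$ the general problem involves an obstruction of a different kind.

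Our domains are chains of small disks, which we call beads, joined by thin strips. For $n\ge5$ put
\begin{equation}\label{param}
N_n=2^{n^2},\quad r_n=e^{-2^{-n}},\quad R_n=\sqrt{r_nr_{n+1}},\quad \Lambda_n=2^{n^2-3n+1}.
\end{equation}
Let $A=(A_n)_{n\ge4}$ be a sequence of positive numbers with
\[
a_n:=A_n/A_{n-1}\in[1/2,2].
\]
The domain $\Omega(A)$ has $N_n$ equally spaced beads centered on the circle $|z|=r_n$, each of radius
\begin{equation}\label{radius}
\rho_n=e^{-L_n},\qquad L_n=(\Lambda_n-n^3)/a_n.
\end{equation}
The centers and the strips are specified in section 3 and do not depend on $A$. Each $\Omega(A)$ is a simply connected subdomain of $\D$, and its boundary is piecewise smooth inside $\D$.

Below the exponent $2$ the answer has the expected form.

\begin{TheoremA}
Let $1\le t<2$. Then $\Omega(A)$ is $t$-complete if and only if
\[
\sum_n \frac1{A_n}=\infty.
\]
If the series converges, then $\Omega(A)$ is not $t$-complete for any $t\ge1$.
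\end{TheoremA}

Now suppose that $A$ takes finitely many values, so that the series diverges. Let $\mathcal A$ be the set of values taken infinitely often, and define
\[
c(A)=\min\{c>0:~c\mathcal A\subset\Z\}.
\]
We put $c(A)=\infty$ if there is no such $c$, that is, if two elements of $\mathcal A$ have an irrational ratio. Our main result is the following.

\begin{TheoremB}
Suppose that $A$ takes finitely many values.

(a) If $1\le t<2$, then $\Omega(A)$ is $t$-complete.

(b) If $t>2$, then $\Omega(A)$ is not $t$-complete.

(c) $\Omega(A)$ is $2$-complete if and only if $c(A)=\infty$.

\noindent
The set $\abpe(P^t(\Omega(A)))$ equals $\Omega(A)$ in the complete cases and $\D$ in the others.
\end{TheoremB}

When completeness fails, the number $c(A)$ can be recovered from the space. Let
\[
\mathcal K(\lambda)=\sup\{|f(\lambda)|^2:~f\text{ a polynomial},~\|f\|_2\le1\}
\]
be the diagonal of the reproducing kernel of $P^2(\Omega(A))$.

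\begin{TheoremC}
Suppose that $A$ takes finitely many values and $c(A)<\infty$. If $|\lambda_n|=R_n$, then
\[
\lim_{n\to\infty}\frac{\log\mathcal K(\lambda_n)}{A_n\Lambda_{n+1}}=c(A).
\]
\end{TheoremC}

For $1\le\alpha\le2$, let $\Omega_\alpha=\Omega(A)$, where $A_n=1$ for even $n$ and $A_n=\alpha$ for odd $n$. Thus $\Omega_\alpha$ arises from $\Omega_1$ by raising the radii of the beads to the powers $\alpha$ and $1/\alpha$ on alternate circles. If $\alpha=p/q$ in lowest terms, then $c(A)=q$. Theorems B and C therefore give the following.

\begin{corollary}\label{corMain}
The polynomials are dense in $L^2_a(\Omega_\alpha)$ if and only if $\alpha$ is irrational. If $\alpha=p/q$ in lowest terms, then $\log\mathcal K(R_n)/\Lambda_{n+1}$ tends to $q$ along the even integers and to $p$ along the odd integers.
\end{corollary}

Hence the algebra in Theorem \ref{thmThomson} is $H^\infty(\Omega_\alpha)$ for irrational $\alpha$ and $H^\infty(\D)$ for rational $\alpha$. By \cite[Theorem 5.5]{cy}, applied to the closed unit disk, the part of the non-removable boundary inside $\D$ is $\D\setminus\Omega_\alpha$ in the first case and is empty in the second, up to sets of zero analytic capacity.

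The corollary also rules out the natural analogue of Szeg\H o's theorem in $L^2$ of area. Let $\sigma=h\,\area|_\Omega$ be a Jensen measure for $0$, that is, a probability measure with $\log|f(0)|\le\int\log|f|\,d\sigma$ for all polynomials $f$. Jensen's inequality gives
\[
|f(0)|^t\le\exp\Big(\int\log h\,d\sigma\Big)\|f\|_t^t\qquad\text{for every }t.
\]
For measures on a circle, Szeg\H o's theorem says that an inequality of this type is the only source of point evaluations. For $\Omega_\alpha$, Theorem B (a) shows that $\int\log h\,d\sigma=\infty$ for every such $\sigma$. Nevertheless, $0$ is a bounded point evaluation for $P^2(\Omega_\alpha)$ whenever $\alpha$ is rational.

We do not obtain a completeness criterion for arbitrary domains. Our results solve the problem in the cases stated above, and they show that a general criterion for $t=2$ must distinguish rational from irrational ratios in the geometry.

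The mechanism is that zeros have integer multiplicities. A function with $k_{n-1}$ zeros in each bead of one circle grows so much that it needs about
\[
k_n=\lfloor a_nk_{n-1}+1-2/t\rfloor
\]
zeros in each bead of the next circle in order to stay small in mean. A polynomial must eventually reach $k_n=0$. At $t=2$ the additive constant vanishes, and for the sequences in Theorem B only the rounding can bring $k_n$ down.

Several ingredients are classical. Products with zeros equally spaced on circles were used by Horowitz \cite{h74} to study zero sets in Bergman spaces. Producing an annihilator from the reciprocal of a canonical product goes back to Hamburger and de Branges; see Borichev and Sodin \cite{bs98}. The Sobolev duality in Lemma \ref{RatDense} is due to Havin; see \cite{hed72}. A comparable dependence on rationality occurs for Gabor frames \cite{j03}. We know of no earlier instance in the completeness problem for area measure.

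Section 2 contains two preliminary lemmas. In section 3 we define the domains and estimate the factors from which all our functions are made. Section 4 constructs polynomials that are small outside the first few circles. Section 5 reduces the existence of point evaluations to the integer recursion. The three theorems are proved in section 6.

\section{\textbf{Preliminaries}}

The first lemma identifies the closure of the rational functions.

\begin{lemma}\label{RatDense}
Let $\Omega\subset\D$ be a domain whose boundary is locally a Lipschitz graph, with $\Omega$ on one side, near each point of $\partial\Omega\cap\D$. Let $K=\overline\Omega$. Then $\operatorname{Rat}(K)$ is dense in $L^t_a(\Omega)$ for $1\le t<\infty$.
\end{lemma}

\begin{proof}
The set $\partial\Omega$ has area zero and lies in the closure of $\C\setminus K$. By Bers's theorem \cite{bers}, for any bounded domain the functions $(z-\lambda)^{-1}$ with $\lambda\in\partial\Omega$ span a dense subspace of $L^1_a(\Omega)$. Since $(z-\lambda)^{-1}$ depends continuously on $\lambda$ in $L^1$, the case $t=1$ follows.

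Let $t>1$ and $\frac1s+\frac1t=1$. Suppose that $g\in L^s(\area|_\Omega)$ annihilates $\operatorname{Rat}(K)$, and put
\[
u(\lambda)=\int_\Omega\frac{g(z)}{z-\lambda}\,d\area(z).
\]
Then $u=0$ off $K$ and $\bar\partial u=-\pi g$. By the Calder\'on--Zygmund theorem, $u\in W^{1,s}(\C)$. Since $u$ vanishes outside $\D$, integration along radii gives
\[
\|u\|_{L^s(1-2\delta<|z|<1)}\le C\delta\|\nabla u\|_{L^s(1-2\delta<|z|<1)}.
\]
Multiplying by radial cutoff functions, we can therefore approximate $u$ in $W^{1,s}$ by functions that have compact support in $\D$ and vanish almost everywhere off $\Omega$. These belong to $W^{1,s}_0(\Omega)$, because $\partial\Omega$ is Lipschitz near their supports. Hence $u\in W^{1,s}_0(\Omega)$, and
\[
\int_\Omega fg\,d\area=-\frac1\pi\int_\Omega f\,\bar\partial u\,d\area=0\qquad\text{for }f\in L^t_a(\Omega).\qedhere
\]
\end{proof}

We also need a quantitative substitute for Runge's theorem. It is provided by the Mittag-Leffler function
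\[
E_\theta(z)=\sum_{j\ge0}\frac{z^j}{\Gamma(\theta j+1)},
\]
which is entire and satisfies $E_\theta(0)=1$. We take $\arg z\in(-\pi,\pi]$.

\begin{lemma}\label{ML}
Let $0<\theta\le1/4$ and $x\ge1$.

(1) $|E_\theta(z)|\le\dfrac{2}{\theta|z|}$ if $|\arg z|\ge2\pi\theta$.

(2) $|E_\theta(z)|\le3\exp\big((2x)^{1/\theta}\big)$ if $|z|\le x$.
\end{lemma}

\begin{proof}
For $R\ge1$, let $\Gamma_R$ be the Hankel contour made of the circle $|w|=R$ and the two sides of $(-\infty,-R]$. Hankel's formula for $1/\Gamma$ gives
\[
E_\theta(z)=\frac1{2\pi i}\int_{\Gamma_R}\frac{e^ww^{\theta-1}}{w^\theta-z}\,dw,\qquad|z|<R^\theta.
\]
Take $R=1$. As $|\arg w^\theta|\le\pi\theta$ on the contour, the formula continues analytically to $|\arg z|>\pi\theta$. If $|\arg z|\ge2\pi\theta$, then $|w^\theta-z|\ge|z|\sin\pi\theta\ge2\theta|z|$. Also $\int_{\Gamma_1}|e^w|\,|dw|<18$. This proves (1). For (2), take $R=(2x)^{1/\theta}$ and use $|w^\theta-z|\ge|w|^\theta/2$.
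\end{proof}

\section{\textbf{Definition of the domains}}

From now on $A$ and $t$ are fixed. The following consequences of \eqref{param} and \eqref{radius}, valid for $n\ge5$, are used repeatedly:
\begin{equation}\label{basic}
\begin{gathered}
\log\frac{r_{n+1}}{r_n}=2^{-n-1},\qquad \Lambda_{n+1}=2^{-n-1}N_n=4^{n-1}\Lambda_n,\\
\Lambda_n/4\le L_n\le2\Lambda_n,\qquad N_n\rho_n\le e^{-n^3}.
\end{gathered}
\end{equation}
Put
\[
B_n(z)=1+(z/r_n)^{N_n}.
\]
Its zeros are the points $r_n\exp(i\pi(2j+1)/N_n)$. Let $D_n$ be the union of the beads $\D(\zeta,\rho_n)$, where $B_n(\zeta)=0$. By \eqref{basic}, all beads have disjoint closures.

The zeros of $B_n$ lie on the arc
\[
\gamma_n=\{r_ne^{i\varphi}:~\pi/N_n\le\varphi\le2\pi-\pi/N_n\},
\]
and they include its two ends. For $n\ge6$, let $\ell_n$ be the segment that joins the upper ends of $\gamma_{n-1}$ and $\gamma_n$ if $n$ is even, and their lower ends if $n$ is odd. Put $\ell_5=\emptyset$. The segments are nearly radial. Together with the arcs they form a simple curve that runs through all centers and misses the positive real axis.

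\begin{definition}
Let $w_n=\exp(-e^{N_n})$ and
\[
T_n=\{z:~\operatorname{dist}(z,\gamma_n\cup\ell_n)<w_n\}.
\]
We define
\[
\Omega=\Omega(A)=\bigcup_{n\ge5}(D_n\cup T_n),\qquad \Omega^m=\bigcup_{5\le n\le m}(D_n\cup T_n),\qquad K=\overline\Omega.
\]
\end{definition}

The width $w_n$ is far smaller than the radii of the beads that $T_n$ meets. So $\Omega$ is a chain of disks, in which consecutive disks are joined by disjoint strips that cross the boundary circles transversally. Hence $\Omega$ is simply connected, it equals the interior of $K$, and Lemma \ref{RatDense} applies to it.

The set $K\cap\overline{\D(0,R_n)}$ is a closed Jordan domain that meets the circle $|z|=R_n$ in one short arc. Thus $\D(0,R_n)\setminus K$ is connected for every $n$. Since $K$ contains the unit circle, $\C\setminus K$ has exactly two components, and the bounded one contains $0$. We also have $\area(T_n)\le20w_n$ and
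\begin{equation}\label{sector}
\Omega^m\subset\Big\{z:~\frac12\le|z|\le r_m+\rho_m,~|\arg z|\ge\frac{\pi}{2N_m}\Big\}\subset\D(0,R_m).
\end{equation}

Set $\delta_j=\exp(-2^{j-2}N_{j-1})$.

\begin{lemma}\label{BLemma}
The following estimates hold.

(1) If $j>n$ and $|z|\le R_n$, then $|B_j(z)-1|\le\delta_j$.

(2) If $j<n$ and $|z|\ge r_n-\rho_n$, then $|B_j(z)|\ge1$.

(3) If $|z|\le1$, then $\log|B_j(z)|\le2\Lambda_{j+1}+1$.

(4) If $z\in D_n$ and $n\ge6$, then $\big|\log|B_{n-1}(z)|-\Lambda_n\big|\le1$.

(5) If $|z|=R_n$, then $\big|\log|B_n(z)|-\Lambda_{n+1}/2\big|\le1$.

(6) If $B_n(\zeta)=0$ and $|z-\zeta|\le\rho_n$, then
\[
\tfrac12N_n|z-\zeta|\le|B_n(z)|\le2N_n|z-\zeta|.
\]
\end{lemma}

\begin{proof}
In (1) we have $\log(r_j/|z|)\ge2^{-n-2}\ge2^{-j-1}$ and $2^{-j-1}N_j=2^{j-2}N_{j-1}$.

The quantity $|z/r_j|^{N_j}$ equals $e^{\Lambda_{j+1}/2}$, $e^{\Lambda_{j+1}}$, and $e^{2\Lambda_{j+1}}$ on the circles of radii $R_j$, $r_{j+1}$, and $1$. By \eqref{basic}, changing the radius $r_{j+1}$ by at most $\rho_{j+1}$ changes it by a factor between $1/2$ and $2$. This gives (2)--(5).

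For (6), write $B_n(z)=1-(z/\zeta)^{N_n}$ and use $N_n\rho_n\le e^{-n^3}$.
\end{proof}

\section{\textbf{Building block functions}}

\begin{definition}\label{admDef}
A sequence $(k_n)_{n\ge n_0}$ of non-negative integers is \emph{admissible} if for each $n>n_0$ either $k_n=0$ or
\begin{equation}\label{adm}
k_n\le a_nk_{n-1}+1-\frac2t+2^{-n}(k_{n-1}+1).
\end{equation}
\end{definition}

Put
\[
L_n'=L_n-2n^2,\qquad h_m=\exp(4m^2N_m).
\]
Given $m$ and a number $h$ with $1\le h\le h_m$, we define $H_n$ and $k_n$ for $n>m$ as follows. Let $H_{m+1}=h$. Once $H_n$ is known, let $k_n$ be the least non-negative integer such that
\begin{equation}\label{kdef}
H_n\le(k_n+2/t)L_n',
\end{equation}
and let
\begin{equation}\label{Hdef}
H_{n+1}=3H_n+k_n(\Lambda_{n+1}+1).
\end{equation}
We call $(k_n)_{n>m}$ the \emph{sequence generated by} $(m,h)$. By minimality,
\begin{equation}\label{kmin}
k_n=0\quad\text{or}\quad k_n<H_n/L_n'+1-2/t.
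\end{equation}

\begin{lemma}\label{kLemma}
There is an absolute constant $m_0$ such that for $m\ge m_0$ and $1\le h\le h_m$ the sequence generated by $(m,h)$ is admissible and satisfies
\[
k_n\le3^nh_{n-1},\qquad k_n\delta_n\le2^{-n}\qquad(n>m).
\]
\end{lemma}

\begin{proof}
From \eqref{kdef} and \eqref{basic} we get $H_n\le4(k_n+1)\Lambda_n$. Also
\[
L'_{n+1}\ge\big(\Lambda_{n+1}-2(n+1)^3\big)/a_{n+1}.
\]
So \eqref{Hdef} and \eqref{basic} give, with an absolute constant $C$,
\[
\frac{H_{n+1}}{L'_{n+1}}\le a_{n+1}\frac{k_n(\Lambda_{n+1}+1)+12(k_n+1)\Lambda_n}{\Lambda_{n+1}-2(n+1)^3}\le a_{n+1}k_n+C4^{-n}(k_n+1).
\]
Together with \eqref{kmin}, this proves admissibility when $m_0$ is large.

By \eqref{kmin}, $k_{m+1}\le h_m$. By \eqref{adm}, $k_n+1\le3(k_{n-1}+1)$. Hence $k_n\le3^nh_m\le3^nh_{n-1}$. Finally,
\[
k_n\delta_n\le3^n\exp\big((4(n-1)^2-2^{n-2})N_{n-1}\big)\le2^{-n}
\]
for large $n$.
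\end{proof}

The next lemma is the main step in the approximation.

\begin{lemma}\label{BBLemma}
There are numbers $\epsilon_m\to0$, depending only on $t$, with the following property. Let $m\ge m_0$ and $1\le h\le h_m$. Suppose that the sequence generated by $(m,h)$ is eventually zero, and define the polynomial
\[
F=\prod_{n>m}B_n^{k_n}.
\]

(1) $F(0)=1$, and $e^{-1}\le|F(z)|\le e$ for $|z|\le R_m$.

(2) If $g$ is entire, $|g|\le e^h$ on $D_{m+1}$, and $|g|\le e^{3h}$ on $\overline\D$, then
\[
\int_{\Omega\setminus\Omega^m}|gF|^t\,d\area\le\epsilon_m.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{BLemma} (1) and Lemma \ref{kLemma}, for $n\ge m$ and $|z|\le R_n$ we have
\begin{equation}\label{tail}
\Big|\sum_{j>n}k_j\log|B_j(z)|\Big|\le2\sum_{j>n}k_j\delta_j\le1.
\end{equation}
Taking $n=m$ proves (1).

For (2), we first estimate the integral over the beads. Let $n>m$. Iterating \eqref{Hdef} gives
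\[
H_n=3^{n-m-1}h+\sum_{m<j<n}3^{n-1-j}k_j(\Lambda_{j+1}+1).
\]
Apply Lemma \ref{BLemma} (4) to the factor $j=n-1$ and Lemma \ref{BLemma} (3) to the earlier factors. With the hypotheses on $g$, this yields
\[
|g|\prod_{m<j<n}|B_j|^{k_j}\le e^{H_n}\qquad\text{on }D_n.
\]
By Lemma \ref{BLemma} (6), $|B_n|\le2N_n\rho_n\le e^{-L_n'}$ on $D_n$. Using \eqref{tail} and \eqref{kdef}, we obtain
\[
|gF|^t\le e^t\exp\big(t(H_n-k_nL_n')\big)\le e^te^{2L_n'}\qquad\text{on }D_n.
\]
Since $\area(D_n)=\pi N_ne^{-2L_n}$, it follows that
\begin{equation}\label{beadInt}
\int_{D_n}|gF|^t\,d\area\le\pi e^tN_ne^{-4n^2}\le\pi e^te^{-3n^2}.
\end{equation}

Next we consider the strips. On $T_n$, Lemma \ref{BLemma} (3), Lemma \ref{kLemma}, and \eqref{tail} give
\[
\log|gF|\le3h_{n-1}+1+n3^nh_{n-1}(2\Lambda_{n+1}+1).
\]
The logarithm of the right side is $4(n-1)^2N_{n-1}+O(n^2)$, while $N_n=2^{2n-1}N_{n-1}$. After increasing $m_0$, the right side is therefore at most $e^{N_n/2}$. Hence
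\begin{equation}\label{stripInt}
\int_{T_n}|gF|^t\,d\area\le20\exp\big(te^{N_n/2}-e^{N_n}\big).
\end{equation}
The bounds in \eqref{beadInt} and \eqref{stripInt} are summable in $n$. Let $\epsilon_m$ be their sum over $n>m$.
\end{proof}

\section{\textbf{Analytic bounded point evaluations for $P^t(\Omega)$}}

We prove one sufficient condition for completeness and one for its failure. Their hypotheses differ only by the error term in \eqref{adm}.

\begin{proposition}\label{complete}
If every admissible sequence is eventually zero, then $\Omega$ is $t$-complete and $\abpe(P^t(\Omega))=\Omega$.
\end{proposition}

\begin{proof}
For $m\ge m_0$ put
\[
\theta=\frac1{4N_m},\qquad g_m(z)=E_\theta(16mN_mz).
\]
By \eqref{sector} and Lemma \ref{ML} (1), $|g_m|\le1/m$ on $\Omega^m$. By Lemma \ref{ML} (2),
\[
\log|g_m|\le2+(32mN_m)^{4N_m}\le h_m\qquad\text{on }\overline\D.
\]
The sequence generated by $(m,h_m)$ is admissible by Lemma \ref{kLemma}, so it is eventually zero. Let $F_m$ be the corresponding polynomial in Lemma \ref{BBLemma}, and let $f_m=g_mF_m$. Then $f_m$ is entire, $f_m(0)=1$, and
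\[
\|f_m\|_t^t\le\pi(e/m)^t+\epsilon_m\to0.
\]

The functions $(1-f_m)/z$ are entire, so they belong to $P^t(\Omega)$. They converge to $1/z$ in norm, because $|z|\ge1/2$ on $\Omega$. Thus $1/z\in P^t(\Omega)$. It follows that $f/z\in P^t(\Omega)$ for every polynomial $f$, and by continuity for every $f\in P^t(\Omega)$. So all negative powers of $z$ belong to $P^t(\Omega)$.

The two components of $\C\setminus K$ contain $0$ and a neighborhood of $\infty$. By Runge's theorem, $\operatorname{Rat}(K)\subset P^t(\Omega)$. Lemma \ref{RatDense} now gives completeness.

If $\lambda\notin K$, choose polynomials $p_j$ that converge to $(z-\lambda)^{-1}$. Then $1-(z-\lambda)p_j$ tends to $0$ in norm and equals $1$ at $\lambda$. So $\lambda$ is not a bounded point evaluation. Hence $\abpe(P^t(\Omega))$ is contained in the interior of $K$, which is $\Omega$. The opposite inclusion follows from the mean value inequality.
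\end{proof}

\begin{proposition}\label{incomplete}
Suppose that there are positive integers $(k_n)_{n\ge n_0}$, with $n_0\ge5$, such that
\begin{equation}\label{trap}
k_n\le a_nk_{n-1}+1-2/t\qquad(n>n_0).
\end{equation}
Then $\abpe(P^t(\Omega))=\D$, and $\Omega$ is not $t$-complete. Moreover, there is a constant $C$ such that for all $m\ge n_0$, $|\lambda|=R_m$, and polynomials $f$,
\begin{equation}\label{evalBound}
|f(\lambda)|\le C2^m\prod_{n_0\le j\le m}|B_j(\lambda)|^{k_j}\,\|f\|_t.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $f$, $\lambda$, $m$, and $n$. By \eqref{trap}, $k_n\le3k_{n-1}$, so $\sum k_n\delta_n<\infty$. By Lemma \ref{BLemma} (1), the product
\[
G=\prod_{n\ge n_0}B_n^{-k_n}
\]
converges to a meromorphic function on $\D$. It has no zeros, its poles are centers of beads, and
\begin{equation}\label{Gtail}
C^{-1}\le\prod_{j>n}|B_j(z)|^{k_j}\le C\qquad(|z|\le R_n,~n\ge n_0).
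\end{equation}
Since $k_n\ge1$, parts (2) and (5) of Lemma \ref{BLemma} give $|G|\le Ce^{-\Lambda_{n+1}/2}$ on $|z|=R_n$.

Let $|\lambda|=R_m$. Apply the residue theorem to $f(z)G(z)/(z-\lambda)$ in $\D(0,R_n)$ and let $n\to\infty$. We obtain
\begin{equation}\label{residue}
f(\lambda)G(\lambda)=-\sum_{n\ge n_0}\ \sum_{B_n(\zeta)=0}\frac1{2\pi i}\int_{|z-\zeta|=\rho_n/2}\frac{f(z)G(z)}{z-\lambda}\,dz.
\end{equation}
On each of these circles $|z-\lambda|\ge C^{-1}2^{-m}$. The disk $\D(z,\rho_n/2)$ lies in a bead, so
\[
|f(z)|\le C\rho_n^{-2/t}\|f\|_t.
\]
For $n>n_0$, parts (2), (4), and (6) of Lemma \ref{BLemma} and \eqref{Gtail} give
\[
|G(z)|\le C\rho_n^{-k_n}e^{-k_{n-1}(\Lambda_n-1)}.
\]
Hence the modulus of the inner sum in \eqref{residue} is at most
\[
C2^mN_n\exp\big((k_n-1+2/t)L_n-k_{n-1}(\Lambda_n-1)\big)\|f\|_t.
\]
By \eqref{trap} and \eqref{radius},
\[
(k_n-1+2/t)L_n\le a_nk_{n-1}L_n=k_{n-1}(\Lambda_n-n^3).
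\]
So the inner sum is at most $C2^mN_ne^{1-n^3}\|f\|_t$, which is summable in $n$. The term $n=n_0$ is at most $C2^m\|f\|_t$. Dividing \eqref{residue} by $G(\lambda)$ and using \eqref{Gtail}, we get \eqref{evalBound}.

By the maximum principle, $\D\subset\abpe(P^t(\Omega))$. The powers of $z$ show that there is no bounded point evaluation outside $\overline\D$. So $\abpe(P^t(\Omega))=\D$. As $0$ is a bounded point evaluation, the last paragraph of the preceding proof shows that $1/z\notin P^t(\Omega)$, although $1/z\in L^t_a(\Omega)$.
\end{proof}

\section{\textbf{Proof of Theorem A, Theorem B, and Theorem C}}

Let $t\le2$, let $(k_n)$ be admissible, and put $y_n=k_n/A_n$. If $k_{n-1}=0$, then \eqref{adm} forces $k_n=0$. If $k_{n-1}\ge1$ and $k_n\ge1$, then \eqref{adm} and $a_n\ge1/2$ give
\begin{equation}\label{yrec}
y_n\le(1+2^{2-n})y_{n-1}-\frac{2/t-1}{A_n}.
\end{equation}
In particular, every $y_n$ is at most $3$ times the first term of the sequence $(y_n)$.

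\begin{proof} (Theorem A)
Let $t<2$ and suppose that some admissible sequence is not eventually zero. Then it never vanishes, and $(y_n)$ is bounded and positive. Summing \eqref{yrec}, we find that $\sum1/A_n<\infty$. So if the series diverges, Proposition \ref{complete} shows that $\Omega$ is $t$-complete.

Now suppose that the series converges, and let $t\ge1$ be arbitrary. Put
\[
x_n=1+2\sum_{j>n}\frac1{A_j},\qquad k_n=\lceil A_nx_n\rceil\ge1.
\]
Then
\[
k_n\le A_nx_n+1=A_nx_{n-1}-1\le a_nk_{n-1}-1.
\]
So \eqref{trap} holds, and Proposition \ref{incomplete} applies.
\end{proof}

The arithmetic enters through the following lemma.

\begin{lemma}\label{arith}
Let $t=2$, suppose that $A$ takes finitely many values, and let $Y>0$. There is $n_1$ with the following property. If $(k_n)_{n\ge n_0}$ is admissible, $n_0\ge n_1$, and $y_{n_0}\le Y$, then $(y_n)$ is non-increasing and eventually equal to a constant $y$ with $y\mathcal A\subset\Z$.
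\end{lemma}

\begin{proof}
We have $k_n\le M:=3Y\max_jA_j$ for all $n$. The numbers $x=a_jk$, where $k$ is an integer in $[0,M]$, form a finite set. Choose $\eta>0$ so that none of the intervals $(x,x+\eta]$ contains an integer. Then choose $n_1$ with $2^{-n_1}(M+1)\le\eta$.

Since $k_n$ is an integer, \eqref{adm} now implies $k_n\le a_nk_{n-1}$, that is, $y_n\le y_{n-1}$. The sequence $(y_n)$ takes finitely many values, so it is eventually a constant $y$. Then $yA_n=k_n$ is an integer for all large $n$.
\end{proof}

\begin{proof} (Theorem B)
Part (a) follows from the proof of Theorem A.

(b): Let $\eta=(1-2/t)/3>0$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $c$ such that every element of $c\mathcal A$ is within $\eta$ of an integer. Fix a large one, and let $k_n$ be the integer nearest to $cA_n$. For large $n$ we have $k_n\ge1$ and
\[
k_n\le cA_n+\eta=a_ncA_{n-1}+\eta\le a_nk_{n-1}+3\eta.
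\]
This is \eqref{trap}, so Proposition \ref{incomplete} applies.

(c): If $c(A)<\infty$, then the numbers $k_n=c(A)A_n$ are positive integers for large $n$, and $k_n=a_nk_{n-1}$. So Proposition \ref{incomplete} applies again.

Suppose that $c(A)=\infty$, and let $(k_n)$ be admissible. The sequence $(y_n)$ is bounded, so Lemma \ref{arith} applies to a tail of it. Thus $y_n=y$ for large $n$, where $y\mathcal A\subset\Z$. Since $c(A)=\infty$, we must have $y=0$. Proposition \ref{complete} shows that $\Omega$ is $2$-complete.

In each case, the proposition used also identifies $\abpe(P^t(\Omega))$.
\end{proof}

\begin{proof} (Theorem C)
Here $t=2$. Apply \eqref{evalBound} with the bounded sequence $k_n=c(A)A_n$. Parts (3) and (5) of Lemma \ref{BLemma} give
\[
\log\mathcal K(\lambda_m)\le c(A)A_m\Lambda_{m+1}+O(\Lambda_m).
\]
As $\Lambda_m=o(\Lambda_{m+1})$, this is the upper bound.

For the lower bound, fix $0<x<c(A)$. For large $m$ put
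\[
d=\lfloor xA_mN_m\rfloor,\qquad g(z)=(z/r_m)^d,\qquad h=xA_m\Lambda_{m+1}+1.
\]
Then $1\le h\le h_m$. By \eqref{basic} and \eqref{sector},
\[
|g|\le2\text{ on }\Omega^m,\qquad|g|\le e^h\text{ on }D_{m+1},\qquad|g|\le e^{2h}\text{ on }\overline\D.
\]
Let $(k_n)_{n>m}$ be the sequence generated by $(m,h)$. By \eqref{kmin},
\[
y_{m+1}\le\frac{h}{A_{m+1}L'_{m+1}}=x+o(1).
\]
So $y_{m+1}<c(A)$ for large $m$. By Lemma \ref{arith} with $Y=c(A)$, for large $m$ the sequence $(y_n)$ is eventually a constant $y<c(A)$ with $y\mathcal A\subset\Z$. The definition of $c(A)$ forces $y=0$.

Therefore Lemma \ref{BBLemma} applies, and the polynomial $f=gF$ satisfies
\[
\|f\|_2^2\le4\pi e^2+\epsilon_m,\qquad|f(\lambda_m)|^2\ge e^{-2}\exp(2^{-m-1}d).
\]
Hence
\[
\log\mathcal K(\lambda_m)\ge xA_m\Lambda_{m+1}-O(1).
\]
Letting $x$ increase to $c(A)$ completes the proof.
\end{proof}

\end{document}
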